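\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[vmargin=80pt,hmargin=60pt]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\EL}{\mathsf E}
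\newcommand{\pr}{\mathit{pr}}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\secref}[1]{\S\ref{#1}}

\begin{document}
\title[The multiplier rule for higher-order field theories]{The Lagrange multiplier rule for higher-order field theories with differential constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the constrained Skinner-Rusk equations, that is, the Lagrange multiplier rule, describe the critical sections of a field theory with differential constraints. For one independent variable the answer is classical. We prove the rule for any number of independent variables and for regular analytic constraints of any order and type, overdetermined ones included. An analytic admissible section whose jets lie in a certain open dense set, which depends on the constraint alone, is locally critical if and only if it admits local multipliers. The main step is a deformation theorem, which produces exact, compactly supported deformations of generic analytic solutions without any invertibility, ellipticity or well-posedness assumption on the linearized system. Examples show that neither the genericity nor the analyticity of the section can be dropped, and that the one-dimensional theorem is false for smooth constraints in two variables.
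\end{abstract}
\maketitle

\section{Introduction} \label{sec.introduction}
The problem of Lagrange consists in finding the extrema of an integral $\int L(j^ku)$ among the sections $u$ of a bundle $\pi:E\to M$ that satisfy a system of differential equations $F(j^ku)=0$. The traditional recipe is to write the Euler-Lagrange equations of $L+\lambda_\mu F^\mu$, with new unknown functions $\lambda_\mu$. An integration by parts shows that every solution of these equations is critical. The multiplier rule is the converse statement. Without it, one does not know that the recipe detects the minimizers.

When $\dim M=1$ the matter was settled by Mayer, Hilbert and Bliss (see \cite{Bls30}, and \cite{Grf83,Hsu92} for geometric treatments). Under a rank condition on the constraint, every minimizer satisfies the equations of $\lambda_0L+\lambda_\mu F^\mu$ for some $(\lambda_0,\lambda)\neq0$. One may take $\lambda_0=1$ except along abnormal curves, which may have no variations at all \cite{BrHsu93}. The proof rests on the finite-dimensional implicit function theorem, applied to the end-point map. When $\dim M>1$ the boundary data form an infinite-dimensional space, the constraint may be ill-posed or overdetermined, and this argument is not available (see \cite[Ch.~2]{GqHld96} for the classical theory).

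The equations themselves are well understood in every dimension. Campos, de Le\'on, Mart\'in de Diego and Vankerschaver \cite{CLMV09} wrote the equations of a higher-order field theory without arbitrary choices on a mixed space of velocities and momenta. They proposed constrained theories and the optimal control of partial differential equations as the next applications. The constrained equations were developed in \cite{CLM10}; see \cite{GGR06} for a first-order theory based on Cartan forms. Another approach is to parametrize the solutions of the \emph{linearized} constraint by arbitrary functions and to require stationarity along them, as in the work of Pommaret \cite{Pmm01} and in the conditional action principle studied in \cite{LSZ26}. To conclude that a minimizer satisfies any of these equations, one must know that enough infinitesimal variations are tangent to families of exact solutions of the constraint.

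The most general tool for this purpose is the implicit function theorem of Nash and Gromov \cite[\S2.3]{Grm86}. It applies to smooth sections, but it requires the linearized constraint to have a right inverse which is a differential operator. Such an inverse cannot exist if the adjoint of the linearization has a nonzero formal solution. This excludes constraints in divergence form, and also systems whose equations are related by differential identities. A related sufficient condition for submanifolds of graded manifolds is given in \cite{CGR21}. For underdetermined elliptic operators with suitable weighted estimates there is the method of Corvino \cite{Crv00,Dly12}. To our knowledge, no result covers general nonlinear constraints.

Here we prove the multiplier rule, with $\lambda_0=1$, at the generic analytic solutions of an arbitrary regular analytic constraint (Theorem \ref{th.rule}). Regularity only means that the prolonged equations can be solved for some of the derivatives. Nothing is assumed about the order, the number of equations or the characteristics, and the generic set does not depend on the Lagrangian. For polynomial constraints, a finite stratification takes care of singular constraints and of non-generic analytic solutions (Corollary \ref{th.polynomial}). Both results follow from a deformation theorem (Theorem \ref{th.deformation}), which integrates the arbitrary functions of the linearized system to exact, compactly supported deformations of any prescribed finite smoothness.

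The deformations that we construct are analytic on a thin lens-shaped region and vanish to high order on its boundary. On functions of this kind we solve the linearized constraint, whenever it is solvable, with estimates that are stable under perturbation. We then show that the formal deformation problem has no obstructions, and we obtain convergence by doubling the order of approximation at each step. Several ingredients are classical: the reduction of a linear system to a chain of Cauchy problems \cite{Jnt29}, the lens of Holmgren's uniqueness proof, the weighted norms of Nagumo and Walter \cite{Wlt85}, and the doubling argument from the theory of normal forms \cite{Brn71}. The linear result is an analogue, for variable coefficients, of Malgrange's flatness theorem for test functions \cite{Mlg63}.

Unless otherwise stated, manifolds and maps are real-analytic. The base has dimension $m$ and the fibres have dimension $n$. The letters $I$ and $J$ denote multi-indexes, and $1_i$ is the $i$-th unit multi-index. Matrices of operators act on columns, and a star denotes the formal adjoint. Two technical lemmas are proved in the appendices.

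\section{Jet bundles and constraints} \label{sec.jets}
Let $(x^i,u^\alpha_J)$ be adapted coordinates on the jet bundles of $\pi:E\to M$, chosen so that a given volume form $\eta$ on $M$ equals $d^mx$. The total derivatives are denoted by $D_i$. The space $J^\infty\pi$ carries the inverse limit topology, and a function on it depends on finitely many coordinates.

A \emph{constraint} is a submanifold $\cC\subset J^k\pi$ given locally by equations $F^\mu=0$, $1\leq\mu\leq r$, whose differentials are independent along the fibres of $J^k\pi\to M$. A section $u$ is \emph{admissible} if $j^ku$ takes values in $\cC$. We write $\cC_\infty\subset J^\infty\pi$ for the common zero set of all the functions $D^JF^\mu$.

\begin{definition} \label{def.regular}
The constraint is \emph{regular} if, near each point of $\cC_\infty$ and in a suitable adapted chart, the coordinates $u^\alpha_J$ can be divided into \emph{principal} and \emph{parametric} ones as follows. The ideal generated by the $D^JF^\mu$ is also generated by functions $u^\alpha_J-f^\alpha_J$, one for each principal coordinate, where $f^\alpha_J$ depends on $x$ and on finitely many parametric coordinates.
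\end{definition}

Formally integrable systems are regular (see \cite{Slr10} for their solved form), and so are evolution systems with any number of controls.

\begin{definition} \label{def.critical}
Let $L:J^k\pi\to\RR$ be a Lagrangian and let $\nu>k$ be an integer. A \emph{variation of class $C^\nu$} of an admissible section $u$ is a family of admissible sections $u_t$, $|t|<\tau$, jointly of class $C^\nu$, such that $u_0=u$ and $u_t=u$ outside a fixed compact set. The section $u$ is \emph{locally critical} if every point has a neighbourhood such that, for some finite $\nu$,
\[ \left.\frac{d}{dt}\right|_{t=0}\int\bigl(L(j^ku_t)-L(j^ku)\bigr)\,\eta=0 \]
for all the variations of class $C^\nu$ supported in that neighbourhood.
\end{definition}

In particular, $u$ is locally critical if it minimizes the action among the $C^k$-close admissible sections of class $C^k$ that agree with it outside a compact set. Giving $L$ and $F$ the same order is no restriction, since both can be pulled back to a higher jet bundle.

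The Euler-Lagrange expression of $L$ and the linearization of $F$ are
\[ \EL(L)_\alpha=\sum_J(-1)^{|J|}D^J\frac{\partial L}{\partial u^\alpha_J},\qquad P^\mu_\alpha=\sum_J\frac{\partial F^\mu}{\partial u^\alpha_J}\,D^J. \]
The velocity $\varphi$ of a variation satisfies $P\varphi=0$ along $u$.

Suppose that $\cC$ is regular and fix $z\in\cC_\infty$. Let $\cA$ be the ring of germs at $z$ of analytic functions on $J^\infty\pi$, and let $\cI$ be the ideal generated by the $D^JF^\mu$. Then $\cA/\cI$ is the ring of germs in $x$ and the parametric coordinates. It is an integral domain, and each of its nonzero elements is nonzero on a dense subset of a neighbourhood of $z$ in $\cC_\infty$. Let $\KK$ be its field of fractions and put
\[ \cD_c=\KK[D_1,\dots,D_c],\qquad 0\leq c\leq m. \]
These rings of operators are filtered by order. Their graded rings are the polynomial rings $\KK[\xi_1,\dots,\xi_c]$, so they are Noetherian. We may therefore fix a matrix $R$ whose columns generate the right $\cD_m$-module
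\[ \ker P=\{y\in\cD_m^{\,n}:Py=0\}. \]
Empty matrices are allowed throughout. Along an admissible section on which its coefficients are defined, $R$ sends arbitrary functions to solutions of the linearized constraint.

\section{The constrained Skinner-Rusk formalism} \label{sec.formalism}
The formalism of \cite{CLMV09} lives on $W_0=J^k\pi\times_{J^{k-1}\pi}\Lambda^m_2(J^{k-1}\pi)$, where the second factor consists of the $m$-forms annihilated by any two vertical vectors. It has coordinates $(x^i,u^\alpha_J,p^{I,i}_\alpha,p)$, with $|J|\leq k$ and $|I|<k$, and it carries the form
\[ \Omega_{H_0}=-dp^{I,i}_\alpha\wedge du^\alpha_I\wedge d^{m-1}x_i+d\bigl(p^{I,i}_\alpha u^\alpha_{I+1_i}-L\bigr)\wedge d^mx, \]
where $d^{m-1}x_i=i_{\partial/\partial x^i}d^mx$. A constraint defines the submanifold $W_\cC=\pr_1^{-1}(\cC)$ of $W_0$.

\subsection{The dynamical equation} \label{sec.dynamical}
The constrained dynamical equation for a section $\gamma$ of $W_\cC\to M$ is
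\begin{equation} \label{eq.dynamical}
\gamma^*(i_Y\Omega_{H_0})=0\quad\text{for every vector field $Y$ on $W_\cC$ vertical over $M$.}
\end{equation}
Its relation with multipliers is known (compare \cite{CLM10}), and we recall the argument.

\begin{proposition} \label{th.lift}
An admissible section $u$ is locally the projection of a solution of \eqref{eq.dynamical} if and only if there are locally functions $\lambda=(\lambda_\mu(x))$ such that, along $u$,
\begin{equation} \label{eq.multiplier}
\EL(L)+P^*\lambda=0.
\end{equation}
\end{proposition}

\begin{proof}
The vector fields $\partial/\partial p^{I,i}_\alpha$ show that $\pr_1\circ\gamma=j^ku$. The remaining conditions say that a certain covector is a combination of the vertical differentials of the $F^\mu$, namely
\begin{equation} \label{eq.momenta}
\frac{\partial p^{J,j}_\alpha}{\partial x^j}+\sum_{I+1_i=J}p^{I,i}_\alpha=\frac{\partial L}{\partial u^\alpha_J}+\lambda_\mu\frac{\partial F^\mu}{\partial u^\alpha_J},\qquad |J|\leq k,
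\end{equation}
where the first term is absent for $|J|=k$. If we apply $(-1)^{|J|}\partial_x^J$ and sum over $J$, the momenta cancel and we get \eqref{eq.multiplier}. Conversely, given $\lambda$, the equations \eqref{eq.momenta} with $|J|=k,\dots,1$ can be solved successively for the momenta. The same sum then gives the equation with $J=0$.
\end{proof}

We can now state the two main results.

\begin{theorem}[The multiplier rule] \label{th.rule}
Let $\cC$ be a regular constraint. There is an open dense subset $\cG\subset\cC_\infty$, depending only on $\cC$, with the following property. For every analytic Lagrangian $L$ and every analytic admissible section $u$ such that $j^\infty u$ takes values in $\cG$, the following are equivalent:
\begin{enumerate}
\item $u$ is locally critical;
\item equation \eqref{eq.multiplier} has an analytic solution $\lambda$ near each point;
\item near each point, $u$ is the projection of an analytic solution of \eqref{eq.dynamical}.
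\end{enumerate}
\end{theorem}

The set $\cG$ is a union of open sets $\cG_z$, $z\in\cC_\infty$, constructed in \secref{sec.generic}. The operator $R$ attached to $z$ is defined on $\cG_z$. There the three conditions are also equivalent to the equation $R^*\EL(L)=0$, which contains no multipliers.

\begin{theorem}[Compactly supported deformations] \label{th.deformation}
Let $\cC$ be a regular constraint, let $u$ be an analytic admissible section with $j^\infty_{x_0}u\in\cG_z$, and let $\nu>k$. In every neighbourhood of $x_0$ there are a relatively compact open set $\Lambda$ with $x_0\in\overline\Lambda$, and a function $\beta$ of class $C^{\nu+\operatorname{ord}R}$ which is positive on $\Lambda$ and zero elsewhere, with the following property. For every column $e(x)$ of polynomials, $u$ has a variation $u_t$ of class $C^\nu$, supported in $\overline\Lambda$, such that
\[ \left.\frac{\partial u_t}{\partial t}\right|_{t=0}=R(\beta e). \]
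\end{theorem}

\subsection{The generic set and the adjoint equation} \label{sec.generic}
Call $(P,R)$ an \emph{exact pair of level $c$} if $P$ and $R$ are matrices over $\cD_c$ and the columns of $R$ generate $\ker P$. An \emph{evolution operator of level $c$} is a square matrix $D_c-A$, where $A$ has entries of order at most one in $\cD_{c-1}$.

Let $(P,R)$ be an exact pair of level $c\geq1$. We allow a constant linear change of $D_1,\dots,D_c$, and we allow the pair to be enlarged by adjoining columns to $P$ and as many zero rows to $R$. After this, Lemma \ref{th.reduction} gives an exact pair $(P',R')$ of level $c-1$ and evolution operators $U,U',U''$ of level $c$ such that
\begin{equation} \label{eq.intertwining}
UP'=P'U',\qquad U'R'=R'U''.
\end{equation}
Moreover, if
\[ Q=\begin{pmatrix}U&P'\end{pmatrix},\qquad R_Q=\begin{pmatrix}-P'&0\\U'&R'\end{pmatrix}, \]
there are matrices $S,S_1,T,G,K_1,K_2$ over $\cD_c$ such that
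\begin{equation} \label{eq.comparison}
SP=QS_1,\qquad 1-TS_1-GP=RK_1,\qquad TR_Q=RK_2.
\end{equation}
At level $0$, linear algebra over $\KK$ gives matrices $G$ and $K_1$ such that
\begin{equation} \label{eq.level.zero}
1-GP=RK_1.
\end{equation}

We apply this to the pair $(P,R)$ of \secref{sec.jets}, then to $(P',R')$, and so on down to level $0$. A change of $D_1,\dots,D_c$ does not affect what was obtained at higher levels, so all these changes amount to one linear change of the coordinates $x$. The result is a finite collection of matrices, which we call \emph{the list}. They are subject to the identities $PR=0$ and \eqref{eq.intertwining}--\eqref{eq.level.zero} of the various levels.

Represent the coefficients of the list by elements of $\cA[1/\Delta]$, with a single $\Delta\in\cA\setminus\cI$. For the linearization of $F$ we keep its defining formula. The identities then hold modulo $\cI\cA[1/\Delta]$. Choose a neighbourhood of $z$ on which the finitely many germs occurring in these congruences are defined and the congruences hold. Let $\cG_z$ be the set of the points of $\cC_\infty$ in this neighbourhood at which $\Delta\neq0$. It is open and $z$ lies in its closure, so $\cG=\bigcup_z\cG_z$ is open and dense.

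From now on, $u$ is an analytic admissible section with $j^\infty_{x_0}u\in\cG_z$, and $x_0=0$. Evaluated along $u$, the list consists of linear differential operators with analytic coefficients, and the identities hold exactly. Matrices over $\cD_c$ can be restricted to the subspace $\RR^c=\{x^{c+1}=\dots=x^m=0\}$.

The following result is a form of the classical existence theorem for analytic linear systems.

\begin{proposition} \label{th.adjoint}
If $f$ is analytic near $0$ and $R^*f=0$, then $P^*\lambda=f$ has an analytic solution near $0$.
\end{proposition}

\begin{proof}
We prove the statement on $\RR^c$ for the pair of level $c$, by induction. If the pair has been enlarged, we replace $f$ by $(f,0)$. For $c=0$ take $\lambda=G^*f$.

For $c\geq1$ put $(f_1,f_2)=T^*f$. By \eqref{eq.comparison} we have $R_Q^*(f_1,f_2)=0$, that is,
\[ (P')^*f_1=(U')^*f_2,\qquad (R')^*f_2=0. \]
By induction we can solve $(P')^*\lambda'=f_2$ on $\RR^{c-1}$. The Cauchy-Kovalevskaya theorem extends $\lambda'$ to a solution of $U^*\lambda'=f_1$. By \eqref{eq.intertwining}, the function $(P')^*\lambda'-f_2$ is annihilated by $(U')^*$. It vanishes on $\RR^{c-1}$, hence identically. Thus $Q^*\lambda'=T^*f$, and $\lambda=S^*\lambda'+G^*f$ satisfies
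\[ P^*\lambda=(TS_1+GP)^*f=f-K_1^*R^*f=f. \qedhere \]
\end{proof}

\subsection{The linearized constraint on a lens} \label{sec.lens}
Let $\delta>0$ be small and let $\delta_i$ be its $i$-th power. We introduce variables $s_1,\dots,s_m$ and put
\begin{equation} \label{eq.lens}
h_0=1,\qquad h_c=\prod_{i=1}^cs_i(1-s_i),\qquad x^i=\delta_i\,h_{i-1}\,(s_i-1).
\end{equation}
The map $s\mapsto x$ is a diffeomorphism of $(0,1)^m$ onto an open set $\Lambda$, the \emph{lens}, whose closure contains $0$. The first $c$ formulas define in the same way a lens in $\RR^c$.

Differentiating $s_j-1=x^j/(\delta_jh_{j-1})$ gives, for $j>i$,
\[ \frac{\partial s_j}{\partial x^i}=(1-s_j)\sum_{l=i}^{j-1}\frac{1-2s_l}{s_l(1-s_l)}\,\frac{\partial s_l}{\partial x^i}. \]
By induction on $j$ it follows that, at level $c$,
\begin{equation} \label{eq.vector.fields}
\frac{\partial}{\partial x^i}=\frac1{\delta_i}\sum_{j=i}^c\frac{a_{ij}}{h_{j-1}}\frac{\partial}{\partial s_j}.
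\end{equation}
Here $a_{ii}=1$ and, for $j>i$, $a_{ij}$ is a polynomial in $s_1,\dots,s_j$ which is independent of $\delta$ and divisible by $1-s_j$. We use \eqref{eq.vector.fields} to define $x$-derivatives of functions of complex $s$. We write $f|$ for the restriction of $f$ to $s_c=1$. It commutes with $\partial/\partial x^i$ for $i<c$.

For $1<\rho\leq2$ let
\[ \Omega^c_\rho=\{s\in\CC^c:|s_1|+\dots+|s_c|<c+\rho\}. \]
This domain contains $[0,1]^c$, and its slice $s_c=1$ is $\Omega^{c-1}_\rho$. For $c=0$ it is a point. Our functions take values in the Banach algebra
\[ B_q=\CC[t]/(t^q),\qquad \Bigl|\sum_{j<q}b_jt^j\Bigr|=\sum_{j<q}|b_j|\tau^j, \]
where $q\geq1$ and $\tau>0$ are parameters. All of them have real Taylor coefficients, a property which every construction below preserves. At level $c$ we consider the functions which are holomorphic on $\Omega^c_\rho$ for some $\rho>1$, and among them the spaces
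\[ \cO^N=\{f:\ h_c^N\text{ divides }f\},\qquad \cO^N_-=\{f:\ (h_{c-1}s_c)^N\text{ divides }f\}. \]
Thus $\cO^N_-$ imposes no condition on the face $s_c=1$. We use the same symbols for columns of functions. Let $|f|_\rho$ be the supremum of $|f|$ on $\Omega^c_\rho$, with the value $\infty$ if $f$ does not extend to that domain. By \eqref{eq.vector.fields}, an $x$-derivative lowers the exponent $N$ by at most one in both kinds of spaces.

Let $\ell\geq k$ bound the orders of the operators in the list and the jet orders of their coefficients. Expand these coefficients, and $F$, in power series around $j^\ell u(x)$, for $x$ in a small complex neighbourhood of $0$. Cauchy's inequalities give constants $\varepsilon,C_0>0$ such that the sums of the series have norm at most $C_0$ whenever the increments of the jet coordinates are elements of $B_q$ of norm at most $\varepsilon$. These constants do not depend on $q$, $\tau$ or $\delta$. We take $\delta$ so small that $x(s)$ lies in that neighbourhood for all $s$ in the closure of $\Omega^m_2$.

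\begin{definition} \label{def.background}
A \emph{background of radius $\rho$} is an expression $v=u+w$, where $w\in t\,\cO^{\ell+1}$ at level $m$, such that $F(j^kv)=0$ in $B_q$ and
\[ \|w\|_{\rho,\tau}:=\max_{|J|\leq\ell}|\partial_x^Jw|_\rho\leq\varepsilon. \]
A construction which produces a function $f$ from a function $g$ is \emph{tame} if there are constants $C$ and $a$ such that, for every background of radius $\rho$ and every $0<\sigma<\rho-1$, it can be carried out with
\[ |f|_{\rho-\sigma}\leq C\sigma^{-a}|g|_\rho. \]
The constants may depend on $u$, on $\delta$ and on the exponents of divisibility, but not on $g$, $w$, $q$, $\tau$, $\rho$ or $\sigma$.
\end{definition}

At level $m$ we evaluate the list along the background. Its coefficients are then holomorphic and bounded by $C_0$ on $\Omega^m_\rho$. The identities hold, because all the $D^JF$ vanish on $v$. The $\ell$-jet of $w$ vanishes on $s_m=1$, so restriction to this face gives the operators evaluated along $u$. These are the ones used at the lower levels.

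A composition of a fixed number of tame constructions is tame, as one sees by dividing $\sigma$ into equal parts. Differentiation in $s$ is tame by Cauchy's inequalities. Division by $s_j$ or $1-s_j$, when it is possible, is tame too. Indeed, at a point of $\Omega^c_{\rho-\sigma}$ either the divisor has modulus at least $\sigma/4$, or this is so on the circle of radius $\sigma/2$ around the point in the variable $s_j$, and the maximum principle applies. Hence the operators in the list map $\cO^N$ to $\cO^{N-\ell}$, and $\cO^N_-$ to $\cO^{N-\ell}_-$, tamely for $N\geq\ell$.

\begin{proposition} \label{th.linear}
There is an integer $\kappa>\ell$, depending only on the list, with the following property. Let $N_*$ be given, let $\delta$ be sufficiently small, and let $\kappa\leq N_0\leq N\leq N_*$. Suppose that, along a background,
\[ \varphi\in\cO^{N_0},\qquad g=P\varphi\in\cO^N. \]
Then
\[ \varphi=\hat\varphi+R\chi,\qquad \hat\varphi\in\cO^{N-\kappa},\quad \chi\in\cO^{N_0-\kappa}, \]
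where $\hat\varphi$ satisfies a tame estimate in terms of $g$ alone. In particular $P\hat\varphi=g$, and $g=0$ implies $\varphi=R\chi$.
\end{proposition}

\begin{proof}
Take $\delta$ as in Lemma \ref{th.cauchy}. We prove the statement for the pair of level $c$, by induction. Below, $O(1)$ denotes a loss of exponent that depends only on the list, and $\kappa$ is chosen larger than all these losses. If the pair has been enlarged, we apply the statement to $(\varphi,0)$ and discard the additional components. For $c=0$ take $\hat\varphi=Gg$ and $\chi=K_1\varphi$.

Let $c\geq1$. We first prove the statement for $(Q,R_Q)$ in place of $(P,R)$. So let
\[ g=U\varphi_1+P'\varphi_2\in\cO^N,\qquad \varphi_1,\varphi_2\in\cO^{N_0}. \]
By Lemma \ref{th.cauchy}(a) there are $\psi\in\cO^N_-$ and $\psi'\in\cO^{N_0}_-$ with $U\psi=g$ and $U'\psi'=\varphi_2$, and $\psi$ is tame in $g$. By \eqref{eq.intertwining} and uniqueness,
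\[ \psi=\varphi_1+P'\psi',\qquad\text{so that}\qquad \psi|=P'(\psi'|). \]
The induction hypothesis gives
\[ \psi'|=f+R'\chi_0,\qquad f\in\cO^{N-O(1)},\quad \chi_0\in\cO^{N_0-O(1)}, \]
where $f$ is tame in $\psi|$, hence in $g$. Let $\tilde f$ and $\tilde\chi_0$ be the extensions given by Lemma \ref{th.cauchy}(b) for the operators $U'$ and $U''$, respectively. Put
\[ \hat\varphi_1=\psi-P'\tilde f,\qquad \hat\varphi_2=U'\tilde f,\qquad \chi_1=\psi'-\tilde f-R'\tilde\chi_0,\qquad \chi_2=U''\tilde\chi_0. \]
The first two functions are tame in $g$. By construction $\hat\varphi_2\in\cO^{N-O(1)}$ and $\chi_2\in\cO^{N_0-O(1)}$. We also have $\hat\varphi_1\in\cO^{N-O(1)}_-$ and $\chi_1\in\cO^{N_0-O(1)}_-$. Since $P'R'=0$, both vanish on $s_c=1$, and \eqref{eq.intertwining} gives
\[ U\hat\varphi_1=g-P'\hat\varphi_2,\qquad U'\chi_1=\varphi_2-\hat\varphi_2-R'\chi_2. \]
Lemma \ref{th.cauchy}(c) now shows that $\hat\varphi_1\in\cO^{N-O(1)}$ and $\chi_1\in\cO^{N_0-O(1)}$. Finally,
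\[ \varphi_1-\hat\varphi_1=-P'\chi_1,\qquad \varphi_2-\hat\varphi_2=U'\chi_1+R'\chi_2, \]
which is the required decomposition for $(Q,R_Q)$.

We return to $g=P\varphi$. Since $Sg=Q(S_1\varphi)$, what we have just proved gives $S_1\varphi=\hat\psi+R_Q\chi'$, where $\hat\psi\in\cO^{N-O(1)}$ is tame in $g$ and $\chi'\in\cO^{N_0-O(1)}$. By \eqref{eq.comparison},
\[ \varphi=(T\hat\psi+Gg)+R(K_1\varphi+K_2\chi'), \]
and this completes the induction.
\end{proof}

\subsection{Integration of the infinitesimal variations} \label{sec.integration}
We now work at level $m$, and $P$ is again the linearization of $F$. A subscript indicates where an operator is evaluated. Fix
\[ N\geq\max\{\nu+1,\ 2\kappa+2\ell\}, \]
and fix $\delta$ so that Proposition \ref{th.linear} holds with $N_*=N+\kappa$.

The proposition estimates a solution only when some solution is known to exist. In the next lemma it is used twice: first to show that there is no obstruction, and then to obtain the estimate.

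\begin{lemma} \label{th.doubling}
There are constants $C$ and $a$ with the following property. Let $q\geq2$ and let $v=u+w$ be a background of radius $\rho$ over $B_q$, with $w\in\cO^N$. Regard $w$ as a polynomial in $t$ of degree less than $q$. For every $0<\sigma<\rho-1$ there is $\hat\varphi\in\cO^N$, a polynomial in $t$ of degree less than $q$, such that
\[ F\bigl(j^k(v-t^q\hat\varphi)\bigr)\equiv0 \pmod{t^{2q}},\qquad \|t^q\hat\varphi\|_{\rho-\sigma,\tau}\leq C\sigma^{-a}, \]
the norm being computed in $B_{2q}$.
\end{lemma}

\begin{proof}
Write $F(j^kv)\equiv t^qg \pmod{t^{2q}}$, with $g$ of degree less than $q$. The choice of $\varepsilon$ and $C_0$, applied in $B_{2q}$, gives
\begin{equation} \label{eq.error}
\tau^q|g|_\rho\leq C_0.
\end{equation}
In the Taylor expansion of $F(j^kv)$ in powers of $j^kw$, the constant term vanishes and the linear term has degree less than $q$ in $t$. So every term that contributes to $g$ contains at least two factors $\partial_x^Jw$ with $|J|\leq k$. Hence
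\begin{equation} \label{eq.gain}
g\in\cO^{2(N-\ell)}\subset\cO^{N+\kappa}.
\end{equation}

Next we show that $g$ lies in the image of $P_v$. Differentiating $F(j^kv)\equiv0\pmod{t^q}$ gives $P_v(\partial_tw)\equiv0\pmod{t^{q-1}}$. By Proposition \ref{th.linear} over $B_{q-1}$, there is a polynomial $\chi$ in $t$, with coefficients in $\cO^{N-\kappa}$, such that
\[ \partial_tv\equiv R_v\chi\pmod{t^{q-1}}. \]
Let $V$ be the formal power series in $t$ determined by
\begin{equation} \label{eq.flow}
\partial_tV=R_V\chi,\qquad V|_{t=0}=u.
\end{equation}
The coefficients of $V-u$ lie in $\cO^{N-\kappa-\ell}$. This follows by induction on the degree. Indeed, as $N-\kappa-\ell\geq\ell$, the terms already constructed give holomorphic coefficients for $R_V$, and these multiply derivatives of $\chi$ of order at most $\ell$. The same recursion shows that $V\equiv v\pmod{t^q}$.

The coefficients of $PR$ belong to $\cI\cA[1/\Delta]$. Therefore
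\[ \partial_tF(j^kV)=P_VR_V\chi \]
is, on $\Lambda$, a linear combination of $x$-derivatives of $F(j^kV)$ whose coefficients are power series in $t$. Since $F(j^ku)=0$, induction on the degree gives $F(j^kV)=0$.

Write $V\equiv v-t^q\varphi\pmod{t^{2q}}$. Expanding $F(j^kV)=0$ modulo $t^{2q}$ yields
\[ P_v\varphi=g\quad\text{in }B_q,\qquad \varphi\in\cO^{N-\kappa-\ell}\subset\cO^\kappa. \]
By \eqref{eq.gain} and Proposition \ref{th.linear}, there is $\hat\varphi\in\cO^N$, tame in $g$, with $P_v\hat\varphi=g$ in $B_q$. This is the required congruence. The $x$-derivatives of $\hat\varphi$ up to order $\ell$ are tame in $g$ as well, so the estimate follows from \eqref{eq.error}.
\end{proof}

\begin{remark}
The series $V$ may diverge, because \eqref{eq.flow} is in general not of Kovalevskaya type. It serves only to prove that the linear equation is solvable, and it is discarded after each step.
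\end{remark}

\begin{proof}[Proof of Theorem \ref{th.deformation}]
Let $\beta=h_m^{N+\ell}$ on $\Lambda$ and $\beta=0$ elsewhere. Put
\[ w_1=t\,R_u(h_m^{N+\ell}e)\in\cO^N,\qquad \rho_1=2, \]
and choose $\tau_1$ so that $\|w_1\|_{\rho_1,\tau_1}\leq\varepsilon/2$. Since $P_uR_u=0$, the expression $u+w_1$ is a background over $B_2$.

Suppose that $u+w_j$ is a background of radius $\rho_j$ over $B_q$, where $q=2^j$, and that
\[ w_j\in\cO^N,\qquad \|w_j\|_{\rho_j,\tau_j}\leq(1-2^{-j})\varepsilon. \]
Apply Lemma \ref{th.doubling} with $\sigma_j=2^{-j-1}$, and put $w_{j+1}=w_j-t^q\hat\varphi$ and
\[ \rho_{j+1}=\rho_j-\sigma_j,\qquad \theta_j=\min\{1,\ 2^{-j-1}\varepsilon\sigma_j^a/C\},\qquad \tau_{j+1}=\theta_j^{1/q}\tau_j. \]
The correction is divisible by $t^q$, so
\[ \|t^q\hat\varphi\|_{\rho_{j+1},\tau_{j+1}}\leq\theta_jC\sigma_j^{-a}\leq2^{-j-1}\varepsilon, \]
and the induction continues. We have $\rho_j>3/2$ for all $j$. Moreover $|\log\theta_j|=O(j)$, so $\sum_j2^{-j}|\log\theta_j|<\infty$ and the $\tau_j$ decrease to a limit $\tau_\infty>0$.

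Hence the $w_j$ converge to a holomorphic function $w(s,t)$ on $\Omega^m_{3/2}\times\{|t|<\tau_\infty\}$. It is real for real arguments and divisible by $h_m^N$, and its $x$-derivatives up to order $\ell$ are bounded by $\varepsilon$. The function $F(j^k(u+w))$ is holomorphic in $t$ and its Taylor series is zero, so it vanishes.

When $x$ tends to $\partial\Lambda$, the point $s$ tends to the boundary of the cube and $h_m\to0$. By \eqref{eq.vector.fields}, all the derivatives of $w$ in $(t,x)$ of order less than $N$ then tend to zero, locally uniformly in $t$. So the extension of $w$ by zero outside $\Lambda$ is of class $C^{N-1}$. For the same reason $\beta$ is of class $C^{N+\ell-1}$. The family $u_t=u+w(\cdot,t)$ is a variation of class $C^\nu$, and its velocity is $R(\beta e)$ because all the corrections are divisible by $t^2$. Finally, $\Lambda$ shrinks to $x_0$ as $\delta\to0$.
\end{proof}

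\subsection{The multiplier rule} \label{sec.rule}
It remains to combine the two existence results.

\begin{proof}[Proof of Theorem \ref{th.rule}]
Conditions (2) and (3) are equivalent by Proposition \ref{th.lift}. Suppose that (2) holds, and let $\varphi$ be the velocity of a variation supported in the domain of $\lambda$. The derivative of the action is
\[ \int\EL(L)\cdot\varphi\;\eta=-\int\lambda\cdot P\varphi\;\eta=0, \]
which proves (1).

Suppose that (1) holds and that $j^\infty_{x_0}u\in\cG_z$. By Theorem \ref{th.deformation} and integration by parts,
\[ \int_\Lambda\beta\,\bigl(R^*\EL(L)\bigr)\cdot e\;\eta=0 \]
for every polynomial column $e$. Polynomials are dense in the continuous functions on $\overline\Lambda$, so $R^*\EL(L)=0$ on $\Lambda$. By analyticity this holds near $x_0$. Proposition \ref{th.adjoint}, with $f=-\EL(L)$, gives (2).
\end{proof}

Apart from the density of $\cG$, regularity was used only to ensure that $\cA/\cI$ is an integral domain, and the independence of the $dF^\mu$ was used only in Proposition \ref{th.lift}. This allows us to treat all the analytic solutions of all polynomial systems, however singular.

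\begin{corollary} \label{th.polynomial}
Let $F$ be a finite system of real polynomials in $x^i$ and $u^\alpha_J$. There are finitely many finite polynomial systems $F_1,\dots,F_d$, each containing $F$, and polynomials $\Delta_1,\dots,\Delta_d$, with the following properties.
\begin{enumerate}
\item Every analytic solution $u$ of $F=0$ on a connected open set satisfies $F_j=0$ and $\Delta_j\not\equiv0$ for some $j$.
\item If such a solution is locally critical for an analytic Lagrangian under the constraint $F=0$, then the multiplier equation \eqref{eq.multiplier} of the system $F_j$ has an analytic solution near every point at which $\Delta_j\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use three facts about the ring $\RR(x)\{u\}$ of differential polynomials \cite[Chs.~III and~IV]{Klc73}. Its radical differential ideals satisfy the ascending chain condition. Each of them is a finite intersection of prime differential ideals, its components. For each prime differential ideal $\mathfrak p$ there are a finite set $F_{\mathfrak p}\subset\mathfrak p$ and an element $\Theta\notin\mathfrak p$ such that $F_{\mathfrak p}$ generates $\mathfrak p$ as a differential ideal once $\Theta$ is inverted.

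If $F\subset\mathfrak p$, we may clear denominators and include $F$ in $F_{\mathfrak p}$. The preceding arguments apply to $F_{\mathfrak p}$, with $\cA=\RR(x)\{u\}[1/\Theta]$. They give a polynomial $\Delta_{\mathfrak p}\notin\mathfrak p$, which we take divisible by the numerator of $\Theta$ and by all the denominators that occur. Variations for $F_{\mathfrak p}$ are variations for $F$, so (2) holds for $(F_{\mathfrak p},\Delta_{\mathfrak p})$.

Start with the components of the radical differential ideal generated by $F$. For each prime $\mathfrak p$ obtained, add the components of the radical differential ideal generated by $\mathfrak p$ and $\Delta_{\mathfrak p}$, and repeat. The resulting tree branches finitely and has no infinite branch, so it is finite. The differential polynomials that vanish on $u$ form a prime differential ideal containing $F$, which therefore contains one of the primes obtained. If $\mathfrak p$ is maximal among those it contains, then $\Delta_{\mathfrak p}$ does not vanish identically on $u$. This proves (1).
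\end{proof}

\section{Examples} \label{sec.examples}
The first example is the application to optimal control proposed in \cite{CLMV09}. The other three show what fails without genericity or analyticity.

\begin{example}[Optimal control of partial differential equations]
Write $x=(x',x^m)$ and consider a state $y$ and a control $w$ subject to
\[ \frac{\partial y}{\partial x^m}=f\bigl(x,\partial_{x'}^Iy,\partial_{x'}^Iw\bigr),\qquad |I|\leq k, \]
with $f$ analytic. The constraint is regular, the principal coordinates being the derivatives of $y$ that involve $x^m$. Put $\mathcal H=\lambda\cdot f-L$. By Theorem \ref{th.rule}, an analytic optimal pair with jets in $\cG$ has, near each point, an analytic costate $\lambda$ such that
\[ \frac{\partial\lambda}{\partial x^m}=-\frac{\delta\mathcal H}{\delta y},\qquad \frac{\delta\mathcal H}{\delta w}=0. \]
The state equation may be ill-posed, and the control may enter only some of its components. Optimality is needed only among the pairs that coincide with the given one outside a small set.
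\end{example}

\begin{example}[A non-generic minimizer]
Consider two fields with the constraint $v_x=u_x^2$, where $x=x^1$, and let $L=u$. Integration in $x$ shows that the zero section has no nontrivial variation, so it is a minimizer. Along it, the $u$-component of \eqref{eq.multiplier} reads $1=0$. As for curves, one cannot take $\cG=\cC_\infty$.
\end{example}

\begin{example}[A generic minimizer which is only smooth]
Let $m=3$ and consider maps $(z_1,z_2,z_3):\RR^3\to\CC^3$ such that $(z_1,z_2)$ is an immersion, subject to
\begin{equation} \label{eq.cr}
dz_1\wedge dz_2\wedge dz_3=0.
\end{equation}
This polynomial equation can be solved locally for one of the first derivatives of $z_3$, and it is regular. It says that $z_3$ is a CR function on the hypersurface $\Sigma\subset\CC^2$ parametrized by $(z_1,z_2)$. Let $\cG'$ be \emph{any} open dense subset of $\cC_\infty$. We construct a smooth minimizer of a polynomial Lagrangian whose jets lie in $\cG'$ and which does not satisfy \eqref{eq.multiplier}.

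Positive definiteness of the second fundamental form is an open condition. So the Cauchy-Kovalevskaya theorem gives a local analytic solution, with jets in $\cG'$, for which $\Sigma$ is a piece of the boundary of a smooth bounded strictly convex domain $\mathcal V$. The analytic CR function $z_3$ extends holomorphically across $\Sigma$. A smooth bounded pseudoconvex domain carries a holomorphic function which is smooth up to the boundary and extends across no boundary point \cite{Ctl80}. Add a small multiple of such a function to $z_3$ and shrink the domain of the solution. The jets remain in $\cG'$, and now $z_3$ is the boundary value of a function $f$, holomorphic in $\mathcal V$ near $\Sigma$, which extends across no point of $\Sigma$.

In suitable complex affine coordinates, $\Sigma$ is a graph $\Im z_2=\varrho(z_1,\Re z_2)$ and $\mathcal V$ lies above it. Let $L\eta$ be the pullback of $\pm\Im z_2\;d\Re z_1\wedge d\Im z_1\wedge d\Re z_2$, with the sign for which the action is $\int\varrho$. A $C^1$-close competitor that agrees with our solution outside a compact set gives a graph $\tilde\Sigma$, of a function $\tilde\varrho$, and a CR function $\tilde z_3$ on it. We claim that $\tilde\varrho\geq\varrho$.

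The current $z_3[\Sigma]^{0,1}-\tilde z_3[\tilde\Sigma]^{0,1}$ is $\bar\partial$-closed and compactly supported in $\CC^2$. Hence it equals $\bar\partial\gamma$ for a compactly supported distribution $\gamma$ (the convolution proof of \cite[Thm.~2.3.1]{Hrm90} applies to distributions). This $\gamma$ is holomorphic off the support of the current, so it vanishes on the unbounded component of the complement. Suppose that a point $p\in\Sigma$ lies strictly above $\tilde\Sigma$. Then $\gamma=0$ just above $\Sigma$ near $p$. Near $p$ the current also equals $\pm\bar\partial(1_{\mathcal V}f)$. So $1_{\mathcal V}f\mp\gamma$ is a holomorphic extension of $f$ across $p$, a contradiction. The claim follows, and our solution is a minimizer.

Now extend $f$ smoothly across $\Sigma$. Then $\bar\partial f$ vanishes to infinite order on $\Sigma$. For a test function $\chi\geq0$, $\chi\not\equiv0$, the family
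\[ \bigl(z_1,\ z_2+it\chi,\ f(z_1,z_2+it\chi)\bigr) \]
satisfies \eqref{eq.cr} to infinite order in $t$. Its velocity $\varphi$ thus satisfies $P\varphi=0$, while $\int\EL(L)\cdot\varphi\;\eta>0$. Therefore \eqref{eq.multiplier} has no solution on any open set, even in distributions. No genericity condition on the jets can replace the analyticity of $u$ in Theorem \ref{th.rule}.
\end{example}

\begin{example}[A smooth constraint without any multiplier]
Let $m=2$, with coordinates $(x,y)$, and let $w$ be a real field. For $w\neq0$ put $\psi=e^{1/w^2}$, $\Phi=(ix-1)\psi$, and
\[ a=\frac1{D_x\Phi}=\frac{w^3e^{-1/w^2}}{iw^3+2(1-ix)w_x},\qquad f=a\,e^{-\Phi-2\psi}. \]
The denominator has modulus at least $|w|^3/\sqrt{1+x^2}$, and $|e^{-\Phi-2\psi}|=e^{-\psi}$. So $a$ and $f$ extend to smooth functions of $(x,w,w_x)$ which are flat on $w=0$. Take four more complex fields $v,X,Y,Z$, the Lagrangian $L=w$, and the constraint
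\[ X_x=Y,\qquad X_y=Z,\qquad Y_y-Z_x=v+av_x-f. \]
Its Jacobian with respect to the first derivatives has maximal rank everywhere, which is the hypothesis of the classical theorem for curves.

An admissible section satisfies $v+av_x=f$. Where $w\neq0$ this reads
\[ D_x(e^\Phi v)=e^{-2\psi}>0. \]
If $w$ is compactly supported and not zero, integrate over a maximal segment parallel to the $x$-axis on which $w\neq0$. Since $e^\Phi$ tends to zero at both ends, we get a contradiction. So $w=0$ for every compactly supported admissible section, and the zero section is a minimizer.

Along the zero section, $a$ and $f$ do not contribute to $P$. Suppose that $\lambda_0\EL(L)+P^*\lambda=0$. The $v$-component shows that the third multiplier vanishes. The $Y$- and $Z$-components then show that the first two vanish, and the $w$-component gives $\lambda_0=0$. Thus there is no nonzero multiplier, normal or abnormal, even as a formal power series. The classical theorem does not extend to smooth constraints in two variables.
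\end{example}

\section{Conclusion}
For a regular analytic constraint, the equation $\gamma^*(i_Y\Omega_{H_0})=0$ on $W_\cC$ describes exactly the locally critical sections among the generic analytic ones, in every order and dimension. Eliminating the momenta and the multipliers leaves the system
\[ F=0,\qquad R^*\EL(L)=0. \]
The reason is that the infinitesimal variations produced by $R$ on a lens are tangent to exact variations.

Three questions remain open. Our variations have arbitrary finite smoothness, and we do not know whether they can always be taken of class $C^\infty$. The multipliers are local, and we have not studied the obstruction to patching them. Finally, we do not know whether a non-generic analytic minimizer of an analytic problem always has a nonzero local multiplier $(\lambda_0,\lambda)$ for the original constraint, without passing to a stratum as in Corollary \ref{th.polynomial}.

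\appendix

\section{Matrices of differential operators} \label{sec.app.algebra}
We prove here the reduction used in \secref{sec.generic}.

\begin{lemma} \label{th.reduction}
Let $(P,R)$ be an exact pair of level $c\geq1$. After adjoining columns to $P$ and zero rows to $R$, and after a constant real linear change of $D_1,\dots,D_c$, there are an exact pair $(P',R')$ of level $c-1$, evolution operators $U,U',U''$ of level $c$, and matrices $S,S_1,T,G,K_1,K_2$ over $\cD_c$ which satisfy \eqref{eq.intertwining} and \eqref{eq.comparison}.
\end{lemma}

\begin{proof}
Among the standard basis columns, choose a maximal family whose classes in the right module $\operatorname{coker}P$ are linearly independent over $\cD_c$, and adjoin it to $P$. By independence the new kernel is $\ker P\oplus0$, so the enlarged pair is exact. By maximality, each standard generator of the new cokernel $\cN$ is annihilated by a nonzero operator.

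Let $\cN_j\subset\cN$ be the image of the columns of order at most $j$. The product of the symbols of those operators is a nonzero homogeneous polynomial which annihilates $\gr\cN$. It does not vanish at some nonzero point of $\RR^c$, so after a real linear change we may suppose it monic in $\xi_c$. Then $\gr\cN$ is finitely generated over $\KK[\xi_1,\dots,\xi_{c-1}]$, and for large $j$
\[ \cN_{j+1}=\cN_j+\sum_{i<c}\cN_jD_i. \]
Fix such a $j$, and let the row $e=(e_1,\dots,e_b)$ be a $\KK$-basis of $\cN_j$. It generates $\cN$, and $eD_c=eA$ for a matrix $A$ of order at most one over $\cD_{c-1}$. Thus $U=D_c-A$ satisfies $eU=0$.

Let $\cR=\{y\in\cD_{c-1}^{\,b}:ey=0\}$, filtered by order. Its graded module is finitely generated. So, for large $l$, the space $\cR_l$ generates $\cR$ and $\cR_{l+1}=\cR_l+\sum_{i<c}\cR_lD_i$. Let the columns of $P'$ be a $\KK$-basis of $\cR_l$. If $y\in\cR_l$, then
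\[ Uy-yD_c=[D_c,y]-Ay \]
has entries in $\cD_{c-1}$, has order at most $l+1$, and is annihilated by $e$. It therefore belongs to $\cR_{l+1}$. Hence $UP'-P'D_c=-P'A'$ with $A'$ of order at most one over $\cD_{c-1}$, that is, $UP'=P'U'$ with $U'=D_c-A'$.

If $y$ belongs to the kernel of $P'$ over $\cD_{c-1}$, then so does $U'y-yD_c$, because $P'U'y=UP'y=0$. The same argument, applied to this kernel, gives a generating matrix $R'$ and an evolution operator $U''$ with $U'R'=R'U''$. This proves \eqref{eq.intertwining}.

Modulo the image of $U$, the degree in $D_c$ of any column can be lowered to zero. So the kernel of $e:\cD_c^{\,b}\to\cN$ is the image of $Q=(U\ \,P')$, and $P$ and $Q$ are two presentations of $\cN$. Lift the identity of $\cN$ in both directions to matrices $S$ and $T_0$ between the free modules of generators. Then there are matrices $S_1$, $T$ and $G$ such that
\[ SP=QS_1,\qquad T_0Q=PT,\qquad 1-T_0S=PG. \]
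Since $QR_Q=0$, it follows that
\[ P(1-TS_1-GP)=P-T_0SP-(1-T_0S)P=0,\qquad PTR_Q=T_0QR_Q=0. \]
The columns of $R$ generate $\ker P$, so both $1-TS_1-GP$ and $TR_Q$ factor through $R$. This proves \eqref{eq.comparison}.
\end{proof}

\section{The Cauchy problem on a lens} \label{sec.app.cauchy}
The notation is that of \secref{sec.lens}.

\begin{lemma} \label{th.cauchy}
Given $N_*$, the following holds for all sufficiently small $\delta$ and all backgrounds. Let $U$ be any evolution operator of level $c$ in the list, and let $1\leq N\leq N_*$.
\begin{enumerate}
\item[(a)] For $g\in\cO^N_-$ there is $\psi\in\cO^N_-$, tame in $g$, with $U\psi=g$. It is the only holomorphic solution that vanishes on $s_c=0$.
\item[(b)] For $f\in\cO^N$ at level $c-1$ there is $\tilde f\in\cO^N_-$, tame in $f$, with $\tilde f|=f$ and $U\tilde f\in\cO^{N-1}$.
\item[(c)] If $\psi\in\cO^N_-$, $\psi|=0$ and $U\psi\in\cO^{N-1}$, then $\psi\in\cO^N$.
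\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq.vector.fields} we have $\delta_ch_{c-1}\,\partial/\partial x^c=\partial/\partial s_c$ and, for $i<c$,
\[ \delta_ch_{c-1}\frac{\partial}{\partial x^i}=\frac{\delta_c}{\delta_i}\sum_{j=i}^ca_{ij}\frac{h_{c-1}}{h_{j-1}}\frac{\partial}{\partial s_j}. \]
Here $\delta_c/\delta_i\leq\delta$, the coefficients are polynomials, and for $j<c$ the coefficient of $\partial/\partial s_j$ is divisible by $s_j(1-s_j)$. Consequently, for $0\leq N\leq N_*$,
\begin{equation} \label{eq.conjugation}
\delta_ch_{c-1}\,U(h_{c-1}^Ny)=h_{c-1}^N\Bigl(\frac{\partial y}{\partial s_c}-\cB y\Bigr),
\end{equation}
where $\cB$ is a first-order operator in $s_1,\dots,s_c$. Its coefficients are holomorphic on $\Omega^c_\rho$ and bounded by $C_1(N+1)\delta$, with $C_1$ independent of $\delta$ and of the background. For small $\delta$, the total coefficient of $\partial y/\partial s_c$ in the bracket is invertible, with bounded inverse. So on each hyperplane $s_c=\text{const}$, the Taylor coefficients of $y$ up to order $j+1$ are determined by its restriction and by those of the bracket up to order $j$. This proves (c) and the uniqueness in (a).

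For the existence in (a), put $\psi=h_{c-1}^Ny$ and $g_1=\delta_ch_{c-1}^{1-N}g$. The function $g_1$ is tame in $g$, so after spending part of $\sigma$ we may suppose it bounded on $\Omega^c_\rho$. We must solve
\begin{equation} \label{eq.integral}
y=\int_0^{s_c}(\cB y+g_1)\,ds_c.
\end{equation}
Let $d(s)=c+\rho-\sum_i|s_i|$ and $[y]=\sup_{\Omega^c_\rho}d\,|y|$. Cauchy's inequality on a disc of radius $d/2$, and the bound $d\leq c+2$, give
\[ \Bigl|\frac{\partial y}{\partial s_j}\Bigr|\leq\frac{4[y]}{d^2},\qquad |y|\leq\frac{(c+2)[y]}{d^2}. \]
The integral of $d^{-2}$ along the segment from $0$ to $s_c$ is at most $1/d(s)$. Hence, for small $\delta$, the operator $y\mapsto\int_0^{s_c}\cB y\,ds_c$ has norm at most $1/2$ with respect to $[\,\cdot\,]$. So \eqref{eq.integral} has a solution with $[y]\leq C|g_1|_\rho$, and then $|y|_{\rho-\sigma}\leq C\sigma^{-1}|g_1|_\rho$. Since $s_c^N$ divides $g_1$, it divides $y$, by the observation on Taylor coefficients.

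For (b), write $s=(s',s_c)$ and consider
\[ \mathbf r(s)=\frac{c-1+\rho}{c+\rho-s_c}\,s'. \]
On $\Omega^c_\rho$ we have $|c+\rho-s_c|\geq c+\rho-|s_c|>\sum_{i<c}|s_i|$. So $\mathbf r$ maps $\Omega^c_\rho$ holomorphically into $\Omega^{c-1}_\rho$, and $\mathbf r(s',1)=s'$. Composition with $\mathbf r$ thus extends functions from the slice $s_c=1$ without increasing their norm.

Let $y_0,\dots,y_N$ be the first Taylor coefficients, at $s_c=1$, of the formal solution of $\partial y/\partial s_c=\cB y$ with $y_0=f/h_{c-1}^N$. They are tame in $f$ by Cauchy's inequalities. Starting from $y=0$, add successively, for $j=0,\dots,N$, the function
\[ (s_c-1)^j\,s_c^N\,(\zeta_j\circ\mathbf r), \]
where $\zeta_j$ is $y_j$ minus the $j$-th Taylor coefficient of the sum obtained so far, and $\mathbf r$ is taken with the current radius. The final sum $y$ is tame in $f$, is divisible by $s_c^N$, and has the Taylor coefficients $y_0,\dots,y_N$. Hence $\partial y/\partial s_c-\cB y$ is divisible by $s_c^{N-1}(1-s_c)^N$. By \eqref{eq.conjugation}, $\tilde f=h_{c-1}^Ny$ has the required properties.
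\end{proof}

\end{document}
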